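# Sharp heat kernel bounds and a codimension-two taming theorem for Lipschitz manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the optimal form of both main theorems of Braun and Rigoni on Lipschitz Riemannian manifolds. First, we determine the best prefactor in their heat kernel bound, pointwise and up to the factor $(e/2)^d$, together with its sharp growth in the bi-Lipschitz distortion. For continuous metrics we obtain the Euclidean constant up to a factor $1+\varepsilon$. For general metrics we show that the bound with a constant prefactor is false. Second, we prove that closed singular sets with $\mathcal H^{d-2}(S)=0$ are removable for Kato-class lower Ricci bounds. This is sharp and answers a question of Antonelli and Székelyhidi.

## 1. Results

Let $(M,g)$ be a connected Lipschitz Riemannian (LR) manifold of dimension $d\ge2$, possibly incomplete or with boundary. Thus the transition maps are locally bi-Lipschitz, and in charts $g$ is measurable and locally comparable to the Euclidean metric $g_E$. Let $\mathfrak m$ be the volume measure. Integrals are taken against $\mathfrak m$ unless otherwise indicated. The distance is
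$$\mathsf d(x,y)=\sup\{f(x)-f(y): f\in \mathrm{Lip}_{\rm loc}(M),\ |df|\le1\text{ a.e.}\}.$$
Let $\Delta$ be the generator of $\mathcal E(f)=\int|df|^2$ on $W^{1,2}(M)$, and let $p$ be the continuous kernel of $P_t=e^{t\Delta}$. See [BR] for this background. That paper uses $e^{t\Delta/2}$, and our references are to its first arXiv version.

### 1.1 Heat kernel bounds

Call a continuous function $\Xi:M\to(0,\infty)$ *admissible* if there is a 1-Lipschitz function $R:M\to(0,1]$ such that
$$\sup_{y\in M}p(t,x,y)\le \Xi(x)\,\big(4\pi\min\{t,R(x)^2\}\big)^{-d/2}\qquad(x\in M,\ t>0).$$

Güneysu [G] proved such a bound with an unspecified dimensional constant on smooth manifolds without boundary. General localized bounds, also with unspecified constants, are due to Grigor'yan and Kajino [GK].

The main theorem of Braun and Rigoni [BR, Theorem 1.1] asserts that a dimensional constant is admissible on every LR manifold. Its proof uses the claim [BR, Lemma 3.10(i)] that every point has charts of distortion arbitrarily close to 1, which fails at cone points. Their argument does give an unspecified constant when the distortion is uniformly bounded.

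We use two local invariants.

- The *distortion* $L(x)$ is the infimum of all $L$ such that $g_E\le g\le L^2g_E$ a.e. in some bi-Lipschitz chart around $x$.
- The *density* $\theta(x)$ is the supremum of all $\vartheta>0$ such that, for some neighbourhood $O$ of $x$,
$$\int f^2\log f^2\le\frac d2\log\frac{2\,\mathcal E(f)}{\pi e d}-\log\vartheta\qquad(f\in\mathrm{Lip}_c(O),\ \|f\|_2=1).\tag{1}$$

On $\mathbb R^d$, (1) with $\vartheta=1$ is the sharp logarithmic Sobolev inequality. Put
$$\Gamma_2(L)=L\log(eL),\qquad \Gamma_d(L)=L^{d(d-1)/2}\quad(d\ge3).$$

**Theorem A.**

1. On every LR manifold, every continuous $\Xi>1/\theta$ is admissible, and every admissible $\Xi$ satisfies $\Xi\ge(2/e)^d/\theta$. In particular, some constant is admissible if and only if $\inf\theta>0$.
2. We have $1/\theta(x)\le C_d\,\Gamma_d(L(x))$, so admissible functions always exist. If $L\equiv1$, as for continuous metrics on $C^1$ manifolds, then every constant $>1$ is admissible when $\partial M=\emptyset$, and every constant $>2$ is admissible in general.
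3. For every $L\ge1$ there is a metric $g_E\le g\le L^2g_E$ on $\mathbb R^d$ for which every admissible $\Xi$ satisfies $\Xi(0)\ge c_d\,\Gamma_d(L)$. There is a complete LR metric on $\mathbb R^d$ for which no constant is admissible.

Euclidean space and the half-space show that the thresholds 1 and 2 cannot be lowered. Part 3 disproves [BR, Theorem 1.1] as stated.

Parts 1 and 2 restore its application to the Kato class. For admissible $\Xi\ge1$ and $t\le1$ we have $p(t,x,y)\le(\Xi R^{-d})(x)\,t^{-d/2}$. By [BR, Theorem 1.3], the Kato class therefore contains $L^q(\Xi R^{-d}\mathfrak m)+L^\infty$ for every $q\in(d/2,\infty)$.

### 1.2 Ricci curvature

Let $S\subset M$ be closed and $\mathfrak m$-null. Suppose that $N=M\setminus S$ is a smooth Riemannian manifold without boundary, for a smooth atlas compatible with the Lipschitz one. When does $\mathrm{Ric}\ge k$ on $N$ give a synthetic Ricci bound on $M$? The known answers are as follows.

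- Braun and Rigoni [BR, Theorem 1.5] prove taming, in the sense of [ERST], when $k$ lies in a weighted Lebesgue space as above and $\Delta$ is essentially self-adjoint on $C_c^\infty(N)$. This forces $S$ to have codimension at least 4 (see §6).
- For constant $k$, Dai–Wang–Wang–Wei [DWWW] and Honda–Sun [HS] prove the RCD condition in codimension at least 4.
- For constant $k$ and closed $M$, Antonelli and Székelyhidi [AS, Theorem 1.1] reach upper Minkowski codimension $>3-\frac1{d-1}$, with a further gain depending on the ellipticity of $g$. They ask whether Minkowski codimension $>2$ always suffices [AS, Question 1.6].

We assume only that for every $\delta>0$ there is $C_\delta$ with
$$\int|k|f^2\le\delta\,\mathcal E(f)+C_\delta\|f\|_2^2\qquad(f\in W^{1,2}(M)).\tag{F}$$
Every Kato function satisfies (F) [ERST, Corollary 2.25].

**Theorem B.** Suppose that $\mathcal H^{d-2}(S)=0$ and that $\mathrm{Ric}\ge k$ on $N$, where $k$ satisfies (F). Suppose also that $M$ is complete, or that compactly supported functions are dense in $D(\Delta)$ for the graph norm.

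(a) Every $f\in D(\Delta)$ satisfies $|\mathrm{Hess}f|\in L^2$ and $|df|\in W^{1,2}(M)$.

(b) $M$ is tamed by $k\mathfrak m$. More precisely, if $f\in D(\Delta)$, $\Delta f\in W^{1,2}(M)$ and $0\le\varphi\in W^{1,2}(M)$, then
$$-\int\langle d\varphi,d|df|\rangle\ge\int_{\{df\neq0\}}\varphi\Big(\frac{\langle df,d\Delta f\rangle}{|df|}+k|df|\Big).$$

(c) Let $k\equiv K$ be constant. Let $M$ be compact, or complete with $\mathfrak m(B(o,r))\le Ce^{Cr^2}$ for some $o$ and all $r$. Then $(M,\mathsf d)$ is the metric completion of $(N,g)$, and $(M,\mathsf d,\mathfrak m)$ is an $\mathrm{RCD}(K,d)$ space.

Theorem B contains [BR, Theorem 1.5], and it fails if one assumes only $\mathcal H^{d-2}(S)<\infty$ (see §6).

Part (c) answers [AS, Question 1.6] affirmatively, under a weaker hypothesis. As noted in [AS], an affirmative answer lowers the Assouad codimension in their removability theorem for four-dimensional $L^\infty$ Einstein metrics from $>8/3$ to $>2$.

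**Idea of the proof.** We approximate the resolvent equation by a prescribed mean curvature equation. The Bochner formula then becomes an equation for $1/W$, where $W$ is the area element of the graph. The integral of $1/W$ over the part of the graph above a ball equals the volume of that ball, however steep the graph is. Cutting out a ball of radius $r$ therefore costs only $r^{d-2}$.

## 2. Proof of Theorem A

**Part 1, sufficiency.** Fix $x_0$. Choose $\vartheta>1/\Xi(x_0)$ and a relatively compact chart neighbourhood $O$ on which (1) holds. The Dirichlet semigroup of $O$ satisfies
$$\|P^O_t\|_{1\to\infty}\le\vartheta^{-1}(4\pi t)^{-d/2}.\tag{2}$$

This is the argument of Bakry, Concordet and Ledoux [BCL], which we recall. For bounded $f\ge0$ and $0<s<1$, let $q=1/(1-s)$, and let $w$ be $(P^O_{st}f)^{q/2}$ normalized in $L^2$. Then
$$\frac{d}{ds}\log\|P^O_{st}f\|_q=\int w^2\log w^2-4ts(1-s)\mathcal E(w)\le-\frac d2\log\big(4\pi e^2ts(1-s)\big)-\log\vartheta .$$
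The inequality follows from (1) by maximizing over the value of $\mathcal E(w)$. Integrating in $s$ gives (2).

For $0\le f\in L^1\cap L^2(M)$, consider $z=P_tf-P_t^O(1_Of)$. It is a nonnegative weak solution of the heat equation on $O$ with zero initial value. Extended by zero, it is a weak solution on $\mathbb R\times O$, and $\|z(t)\|_1\le\|f\|_1$.

Apply Moser's $L^1$–$L^\infty$ estimate in the chart, after even reflection if $x_0\in\partial M$. It gives $z\le C\|f\|_1$ on $\mathbb R\times V$ for a smaller neighbourhood $V$ of $x_0$. Hence
$$p(t,x,y)\le\vartheta^{-1}(4\pi t)^{-d/2}+C\qquad(x\in V,\ y\in M,\ t>0).$$

Let $r(x)$ be the supremum of all $r\le1$ such that $\sup_yp(t,x,y)\le\Xi(x)(4\pi t)^{-d/2}$ for $t\le r^2$. We have shown that $r$ is locally bounded away from zero. So $R(x)=\inf_{x'}\{r(x')+\mathsf d(x,x')\}$ is positive, 1-Lipschitz and at most $r(x)$. By the semigroup property, $\sup_yp(t,x,y)$ is nonincreasing in $t$. Thus $\Xi$ is admissible.

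**Part 1, necessity.** Let $\Xi$ be admissible and $a>\Xi(x_0)$. For a small neighbourhood $O$ of $x_0$ and some $t_0>0$, we have
$$\|P_t^O\|^2_{2\to\infty}\le a(8\pi\min\{t,t_0\})^{-d/2}.$$
By [D, Theorem 2.2.3], this implies, for $f$ as in (1) and $t\le t_0$,
$$\int f^2\log f^2\le2t\,\mathcal E(f)+\log a-\frac d2\log(8\pi t).$$
After shrinking $O$, every such $f$ has $\mathcal E(f)\ge d/(4t_0)$. The choice $t=d/(4\mathcal E(f))$ gives (1) with $1/\vartheta=(e/2)^da$.

**Part 2.** In a chart with $g_E\le g\le L^2g_E$, write $\mathfrak m=\rho\,dx$. Diagonalizing $g$ gives
$$1\le\rho\le L^d,\qquad \rho|df|^2\ge L^{-1}|df|_E^2,\qquad\rho|df|\ge|df|_E.$$
For $\|f\|_2=1$ and $q>2$, Jensen's inequality gives
$$\int f^2\log f^2\le\frac2{q-2}\log\Big(L^d\int|f|^q\,dx\Big).$$

If $d\ge3$, take $q=2d/(d-2)$. By Sobolev's inequality, $\int|f|^qdx\le(CL\mathcal E(f))^{d/(d-2)}$.

If $d=2$, take $q=4+\log L$. The Euclidean inequality $\|f\|_q\le C\sqrt q\,\|df\|_2^{1-2/q}\|f\|_2^{2/q}$ of [O] gives $\int|f|^qdx\le(Cq)^{q/2}(L\mathcal E(f))^{(q-2)/2}$.

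In both cases (1) holds with $1/\vartheta=C_d\Gamma_d(L)$.

For the sharp constants, let $\omega_d$ be the volume of the unit ball. The Euclidean isoperimetric inequality gives
$$\int|df|\ge I\,d\,\omega_d^{1/d}\,\|f\|_{L^{d/(d-1)}(\mathfrak m)},$$
where $I=L^{1-d}$ in an interior chart and $I=2^{-1/d}L^{1-d}$ in a boundary chart. Pólya–Szegő symmetrization then gives $\mathcal E(f)\ge I^2\int_{\mathbb R^d}|df^*|_E^2\,dx$, where $f^*$ is the radially decreasing function equimeasurable with $|f|$. Thus (1) holds with $\vartheta=I^d$. Now let $L\downarrow1$ and use part 1.

**Part 3.** Let $b=2$ if $d\ge3$, and $b=2\sqrt L$ if $d=2$. In polar coordinates define
$$g=L^2g_E\ \text{ on }\{r<1\},\qquad g=L^2dr^2+r^2g_{\mathbb S^{d-1}}\ \text{ on }\{1<r<b\}.$$
The function $f=\min\{1,\log_+(b/r)/\log b\}$ satisfies
$$\mathcal E(f)\le \frac{C_d}{L\log b},\qquad\|f\|_2^2\ge\omega_dL^d,\qquad\mathfrak m(\operatorname{supp}f)\le C_dL^d.$$
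By Jensen's inequality, the left side of (1) for $f/\|f\|_2$ is at least $-\log\mathfrak m(\operatorname{supp}f)$. So (1) forces
$$\vartheta\le C_dL^d\,(L^{d+1}\log b)^{-d/2}\le C_d'/\Gamma_d(L).$$

Inequality (1) is scale invariant. Place rescaled copies of this metric in disjoint balls inside the unit ball that shrink to $0$, and use $g_E$ elsewhere. Then $\theta(0)\le C'_d/\Gamma_d(L)$, and part 1 applies.

Finally, perform this construction with $L=j$ around the point $3je_1$, for each $j\in\mathbb N$. The result is a complete LR metric with $\inf\theta=0$. ∎

## 3. Approximation by mean curvature graphs

Assume the hypotheses of Theorem B.

Given a compact set $F\subset M$, cover $S\cap F$ by finitely many balls $B(x_i,r_i)$, centred on it, with $\sum r_i^{d-2}$ small. Put
$$\xi=\min_i\min\{1,(\mathsf d(\cdot,x_i)/r_i-1)_+\}.$$
This produces Lipschitz functions $0\le\xi_j\le1$ that vanish near $S\cap F$, converge to $1$ on $N$, and satisfy $\|d\xi_j\|_1+\|d\xi_j\|_2\to0$. Truncation and multiplication by $\xi_j$ give two facts.

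- **(Z1)** If $w\in W^{1,2}_{\rm loc}(N)$ and $w,|dw|\in L^2_{\rm loc}(M)$, then $w\in W^{1,2}_{\rm loc}(M)$.
- **(Z2)** $\mathrm{Lip}_c(N)$ is dense in $W^{1,2}(M)$. Here we use that, under either global hypothesis of Theorem B, compactly supported functions are dense in $W^{1,2}(M)$.

The main step is the following.

**Proposition 1.** If $h\in C_c^\infty(N)$ and $u=(1-\Delta)^{-1}h$, then $|\mathrm{Hess}\,u|\in L^2_{\rm loc}(M)$.

This is trivial if $S=\emptyset$. Until its proof is complete we therefore assume $S\ne\emptyset$. Then $d\ge3$, and $N$ has no compact component.

### 3.1 Identities

For a smooth function $U$ on a smooth Riemannian manifold, put
$$W=\sqrt{1+|dU|^2},\qquad J=1/W,\qquad X=\nabla U/W,\qquad H=\operatorname{div}X.$$
Thus $J^2+|X|^2=1$. The graph metric $\gamma=g+dU\otimes dU$ has inverse $\gamma^{ij}=g^{ij}-X^iX^j$ and volume measure $\sigma=W\mathfrak m$. In particular,
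$$J\sigma=\mathfrak m.\tag{3}$$
Norms and operators without a subscript refer to $g$.

Differentiation gives $\nabla_jX^i=J\gamma^{il}U_{lj}$ and $dJ=-J^2\,\mathrm{Hess}\,U(X,\cdot)$. Put $A=J\,|\mathrm{Hess}\,U|_\gamma$. Then
$$A^2=\operatorname{tr}\big((\nabla X)^2\big),\qquad (\nabla_XX)^i=-W\gamma^{il}J_l.$$
Taking the divergence and commuting derivatives gives the Jacobi identity
$$-W\Delta_\gamma J=A^2+\mathrm{Ric}(X,X)+\langle X,\nabla H\rangle.\tag{4}$$

We also have $|X|_\gamma=W|X|$, $\gamma^{-1}\ge J^2g^{-1}$ and $d|X|=J^3d|dU|$. Hence
$$|dJ|_\gamma\le A|X|,\qquad\big|d|X|\big|\le A\quad\text{a.e.}\tag{5}$$

### 3.2 Existence

**Lemma 2.** For $0<\varepsilon\le1$ there is $U=U_\varepsilon\in C^\infty(N)$ with
$$H=U-\varepsilon h,\qquad|U|\le\varepsilon\|h\|_\infty,\qquad\int(W|X|^2+U^2)\le\varepsilon^2\|h\|_2^2.\tag{6}$$
Along a sequence $\varepsilon\to0$, we have $U_\varepsilon/\varepsilon\to u$ in $C^\infty_{\rm loc}(N)$.

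*Proof.* Exhaust $N$ by relatively compact smooth domains containing $\operatorname{supp}h$. Embed each isometrically in a closed Riemannian $d$-manifold, and extend $h$ by zero. On such a closed manifold, every solution of $H=U-\varepsilon h$ satisfies the two bounds in (6), by the maximum principle and by testing with $U$.

Let $0\le\zeta\le1$ be smooth. We have
$$\langle X,\nabla H\rangle=W|X|^2-\varepsilon\langle X,\nabla h\rangle,\tag{7}$$
so (4) gives $\Delta_\gamma J\le-1+CJ$ on $\operatorname{supp}\zeta$. Also,
$$|\Delta_\gamma\zeta|=|\Delta\zeta-\mathrm{Hess}\,\zeta(X,X)-H\langle X,\nabla\zeta\rangle|\le C.$$
Here $C$ depends only on $h$, on $\zeta$, and on the metric on $\operatorname{supp}\zeta$. At a negative minimum of $J-c\zeta$ we would get $0\le-1+2Cc$. Hence $J\ge c\zeta$ for $c=1/(3C)$.

Taking $\zeta=1$ gives a global gradient bound. The linearized operator has the form $\operatorname{div}(a\nabla\,\cdot)-1$ with $a$ positive definite, so it is invertible. The continuity method in $\varepsilon$, with the De Giorgi and Schauder estimates, now gives a smooth solution on each closed manifold.

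Taking $\zeta\in C_c^\infty(N)$ gives local bounds on all derivatives, uniformly in $\varepsilon$ and along the exhaustion. A subsequential limit along the exhaustion satisfies (6).

The functions $u_\varepsilon=U_\varepsilon/\varepsilon$ are uniformly bounded and solve $\operatorname{div}(J\nabla u_\varepsilon)=u_\varepsilon-h$. The coefficients are locally uniformly smooth and elliptic. So a subsequence converges in $C^\infty_{\rm loc}(N)$, and $J\to1$ along it. The limit $u_0$ solves $u_0-\Delta u_0=h$ on $N$, and $u_0,|du_0|\in L^2$ by (6). By (Z1) and (Z2), $u_0=u$. ∎

## 4. Removing the singular set on the graph

In this section $\varepsilon$ and $U$ are fixed. For $x\in M$ and $t\in\mathbb R$ put
$$\Sigma_r=\Sigma_r(x,t)=\{z\in N:\mathsf d(z,x)<r,\ |U(z)-t|<r\}.$$
The next lemma adapts Miranda's Sobolev inequality for minimal graphs [M] to measurable metrics.

**Lemma 3.** For every compact $F\subset M$ there are $r_0,C>0$ such that, for $x\in F$, $t\in\mathbb R$, $r\le r_0$ and $\varphi\in C_c^\infty(\Sigma_r)$,
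$$\sigma(\Sigma_r)\le Cr^d,\qquad\|\varphi\|^2_{L^{2d/(d-2)}(\sigma)}\le C\int|d\varphi|_\gamma^2\,d\sigma.$$

*Proof.* Both $X$ and $H$ are bounded. Since $\|d\xi_j\|_1\to0$, the equation $\operatorname{div}X=H$ holds weakly on all of $M$.

Let $\zeta$ be a cutoff between $B(x,r)$ and $B(x,2r)$ with $|d\zeta|\le1/r$. Test the equation with $\xi_j\zeta\max\{-r,\min\{U-t,r\}\}$ and let $j\to\infty$. This gives $\int_{\Sigma_r}W|X|^2\le Cr^d$. Since $W=W|X|^2+J$, the volume bound follows.

Now let $E\Subset\Sigma_r$ be a smooth open set, and let $\ell$ be the $\gamma$-area of $\partial E$. Work in one of finitely many charts covering $F$. The graph of $U$ over $E$ is an integral $d$-current $T$ in a Euclidean ball $\mathbb B\subset\mathbb R^{d+1}$ of radius $Cr$. Its masses satisfy $\mathbf M(T)\le C\sigma(E)$ and $\mathbf M(\partial T)\le C\ell$. For small $r_0$, the ball $2\mathbb B$ lies over the chart.

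The Federer–Fleming isoperimetric inequality [F, 4.2.10] gives an integral current $T'$ with $\partial T'=\partial T$ and $\mathbf M(T')\le C\ell^{d/(d-1)}$. After projecting, we may assume that $T'$ is supported in $\overline{\mathbb B}$. The cone $Z$ over $T-T'$ satisfies
$$\partial Z=T-T',\qquad\mathbf M(Z)\le Cr\big(\mathbf M(T)+\mathbf M(T')\big).$$

Consider the vector field $Y=\sqrt{\det g}\,(-X^1,\dots,-X^d,J)$. It is bounded and independent of the last coordinate. Its distributional Euclidean divergence is the bounded function $-\sqrt{\det g}\,H$. Its mollifications $Y_\delta$ obey the same bounds and are also independent of the last coordinate.

The flux of $Y_\delta$ through $T$ is $\int_EY_\delta\cdot(-\partial U,1)\,dx$. By dominated convergence it tends to $\int_E(W|X|^2+J)\,d\mathfrak m=\sigma(E)$. Stokes' theorem therefore gives
$$\sigma(E)\le C\mathbf M(T')+C\mathbf M(Z)\le C\ell^{d/(d-1)}+Cr\,\sigma(E).$$
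For small $r_0$ we absorb the last term. The coarea formula then gives the $L^1$ Sobolev inequality on $(\Sigma_r,\gamma)$. Apply it to $|\varphi|^{2(d-1)/(d-2)}$ to conclude. ∎

**Lemma 4.** Let $x\in F$ and $5r\le r_0$. Let $G\ge0$ be a bounded $W^{1,2}$ function with compact support in $N$. Suppose that $\Delta_\gamma G\ge\mu$ weakly on $B(x,5r)\cap N$, where $\mu\ge0$ is a Radon measure on $N$. Then
$$\mu(B(x,2r))\le Cr^{-2}\int_{B(x,5r)}G\,d\sigma,$$
with $C$ independent of $x$, $r$, $G$ and $\mu$.

*Proof.* The function $\max\{\mathsf d(\cdot,x),|U-t|\}$ has $\gamma$-gradient at most 1, so it provides the usual cutoffs between the sets $\Sigma_s$. Their products with positive powers of $G$ have compact support in $N$.

Hence Lemma 3 and Moser iteration give $\sup_{\Sigma_s}G^2\le C(s'-s)^{-d}\int_{\Sigma_{s'}}G^2d\sigma$ for $s<s'\le5r$. The standard reduction from $L^2$ to $L^1$ gives
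$$\sup_{\Sigma_{4r}}G\le Cr^{-d}\int_{\Sigma_{5r}}G\,d\sigma.$$

Test the hypothesis with a cutoff between $\Sigma_{2r}$ and $\Sigma_{3r}$. Then use the Cauchy–Schwarz and Caccioppoli inequalities and the volume bound:
$$\mu(\Sigma_{2r})\le r^{-1}\!\int_{\Sigma_{3r}}|dG|_\gamma\, d\sigma\le Cr^{-2}\sigma(\Sigma_{4r})\sup_{\Sigma_{4r}}G\le Cr^{-2}\!\int_{\Sigma_{5r}}G\,d\sigma.$$
Sum over $t\in r\mathbb Z$. The sets $\Sigma_{2r}(x,t)$ cover $B(x,2r)\cap N$, and the sets $\Sigma_{5r}(x,t)$ have bounded overlap. ∎

We now construct cutoffs adapted to the graph. The construction combines a covering argument as in [HP] with a comparison of harmonic measure and Green's function as in [CFMS].

**Lemma 5.** Let $\psi\in\mathrm{Lip}_c(M)$, and let $y\in C^\infty(N)$ satisfy $0\le y\le2J$. There are functions $0\le\chi_j\le1$, converging to $1$ on $N\cap\operatorname{supp}\psi$, such that $\psi\chi_j$ has compact support in $N$ and, as $j\to\infty$,
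$$-\int\psi^2\chi_j^2\,\Delta_\gamma y\,d\sigma\le\int\chi_j^2\langle d(\psi^2),dy\rangle_\gamma\,d\sigma+o(1).$$

*Proof. Construction.* Choose a relatively compact open set $O\supset\operatorname{supp}\psi$ that meets $S$. Choose $\zeta\in\mathrm{Lip}_c(O)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\operatorname{supp}\psi$.

For large $j$, cover $S\cap\overline O$ by finitely many balls $B_i=B(x_i,r_i)$, centred on that set, with $\sum r_i^{d-2}\le j^{-2}$. Put
$$D=O\setminus\bigcup_i\overline{B_i}\Subset N,\qquad D'=O\setminus\bigcup_i\overline{5B_i},\qquad Q=j\sum_ir_i^{-2}1_{5B_i}.$$
Then
$$\int Q\,d\mathfrak m\le C/j.\tag{8}$$

The form $\mathfrak a(v,w)=\int(\langle dv,dw\rangle_\gamma+Qvw)\,d\sigma$ is coercive on $W_0^{1,2}(D)$, because $N$ has no compact component. Solve
$$\Delta_\gamma\eta=Q\eta\ \text{ in }D,\qquad\eta-\zeta\in W_0^{1,2}(D).$$
By the maximum principle, $0\le\eta\le1$. Put $\chi_j=1-\eta$ on $D$ and $\chi_j=0$ elsewhere. Then $\psi\chi_j=\psi(\zeta-\eta)\in W_0^{1,2}(D)$.

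*Claim: $\eta\le C/j$ on $D'$.* Given $0\le\phi\in C_c^\infty(D')$, solve $(Q-\Delta_\gamma)G=\phi$ in $W_0^{1,2}(D)$ and extend $G$ by zero. Then $G$ is bounded and nonnegative. For locally Lipschitz $w$ on $N$ define
$$\mu(w)=\int\phi w\,d\sigma-\mathfrak a(G,w).$$
For $w\ge0$, test the equation with $w\min\{G/\delta,1\}$ and let $\delta\to0$. This gives $\mu(w)\ge0$. So $\mu$ is a nonnegative measure supported on $\partial D$.

Taking $w=1$ gives $\int QG\,d\sigma\le\int\phi\,d\sigma$. Moreover, $\Delta_\gamma G\ge\mu$ on each $5B_i\cap N$, because $\phi=0$ there.

Since $\mathfrak a(G,\eta)=0$, we have $\int\phi(\eta-\zeta)\,d\sigma=-\mathfrak a(G,\zeta)$. Also, $\partial D\cap\operatorname{supp}\zeta\subset\bigcup\overline{B_i}$. By Lemma 4,
$$\int\phi\eta\,d\sigma=\mu(\zeta)\le\sum_i\mu(2B_i)\le\frac Cj\int QG\,d\sigma\le\frac Cj\int\phi\,d\sigma.$$
This proves the claim.

Each compact subset of $O\setminus S$ lies in $D'$ for large $j$, and $\eta$ is $\gamma$-harmonic on $D'$. Hence $\chi_j\to1$ in $C^1_{\rm loc}(O\setminus S)$.

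*Conclusion.* Write $\chi=\chi_j$. After integrating by parts, it remains to show that
$$\limsup_{j\to\infty}\int_D\psi^2\chi\langle d\chi,dy\rangle_\gamma\, d\sigma\le0.$$
Test $-\Delta_\gamma\chi=Q\eta$ with $\psi^2\chi y$. This shows that the integral equals
$$\int_D Q\eta\chi\psi^2y\,d\sigma+\int_D y\big(-\psi^2|d\chi|_\gamma^2-2\psi\chi\langle d\chi,d\psi\rangle_\gamma\big)\,d\sigma.$$
The first term tends to zero by (3) and (8). The second integrand tends to zero a.e. It is bounded above by $2J|d\psi|^2$, which is $\sigma$-integrable by (3). Fatou's lemma finishes the proof. ∎

## 5. Proof of Theorem B

### Proof of Proposition 1

Take $U$ from Lemma 2 and $\psi\in\mathrm{Lip}_c(M)$. Put
$$y=2J-\tfrac12J^2,\qquad\Pi=A^2+W|dJ|_\gamma^2.$$
We have $-\Delta_\gamma y=(2-J)(-\Delta_\gamma J)+|dJ|^2_\gamma$ and $1\le2-J\le2$. So (4) and (7) give
$$-W\Delta_\gamma y\ge\Pi-2|k||X|^2-2\varepsilon|X||dh|.$$

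By (5),
$$W|dJ|_\gamma^2=(J^2+|X|^2)\,W|dJ|_\gamma^2\le|X|^2\Pi.$$
Consequently,
$$W\,|\langle d(\psi^2),dy\rangle_\gamma|\le4|\psi||d\psi|\sqrt{W|X|^2\,\Pi}\le\tfrac12\psi^2\Pi+8|d\psi|^2W|X|^2.$$

Insert these estimates in Lemma 5 and absorb the term containing $\Pi$. Let $j\to\infty$ and use (6). We obtain
$$\int\psi^2A^2\le4\int|k|\psi^2|X|^2+C\varepsilon^2,\tag{9}$$
where $C$ depends only on $\psi$ and $h$. The constants of §4 entered only through the $o(1)$ term, so they do not appear here.

The right side of (9) is finite, because $|X|\le1$ and $k\in L^1_{\rm loc}(M)$ by (F). Hence $\psi|X|\in W^{1,2}(M)$, by (5) and (Z1). Apply (F) to this function and use (5) and (6):
$$4\int|k|\psi^2|X|^2\le\tfrac12\int\psi^2A^2+C\varepsilon^2.$$
Thus $\int\psi^2(A/\varepsilon)^2\le C$, uniformly in $\varepsilon$. By Lemma 2, $A/\varepsilon\to|\mathrm{Hess}\,u|$ pointwise on $N$ along a sequence. Fatou's lemma gives $\int\psi^2|\mathrm{Hess}\,u|^2<\infty$. ∎

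### Part (a)

Let $u$ be as in Proposition 1 and put $v=|du|$, so that $|dv|\le|\mathrm{Hess}\,u|$. For $\psi\in\mathrm{Lip}_c(N)$, multiply Bochner's formula by $\psi^2$ and integrate by parts. Young's inequality and (F), applied to $\psi v$, give
$$\int\psi^2|\mathrm{Hess}\,u|^2\le C\int\big(\psi^2(\Delta u)^2+(\psi^2+|d\psi|^2)|du|^2\big).\tag{10}$$
Here $C$ is independent of $u$ and $\psi$.

For $\psi\in\mathrm{Lip}_c(M)$, apply (10) to $\psi\xi_j\tau_\lambda$, where $\tau_\lambda=\lambda/\max\{\lambda,v\}$. We have
$$v^2|d(\xi_j\tau_\lambda)|^2\le2\lambda^2|d\xi_j|^2+2\cdot1_{\{v>\lambda\}}|dv|^2.$$
By Proposition 1, the integral of the right side over $\operatorname{supp}\psi$ tends to zero as $j\to\infty$ and then $\lambda\to\infty$. So (10) holds for all $\psi\in\mathrm{Lip}_c(M)$.

Since $C_c^\infty(N)$ is dense in $L^2$, the functions $u$ are dense in $D(\Delta)$. Thus (10) holds for every element of $D(\Delta)$.

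If $M$ is complete, let $\psi\uparrow1$ with $|d\psi|\le1$. Under the other global hypothesis, take $\psi=1$ near the support of a compactly supported element of $D(\Delta)$, and use density. In both cases (10) holds with $\psi\equiv1$ on all of $D(\Delta)$. Together with (Z1), this proves (a).

### Part (b)

Now let $v=|df|$, and define $\tau_\lambda$ as above. Elliptic regularity gives $f\in W^{3,2}_{\rm loc}(N)$. Therefore
$$V=\min\{v,\lambda\}\nabla v=\mathrm{Hess}f(\tau_\lambda\nabla f,\cdot)^\sharp\in W^{1,1}_{\rm loc}(N).$$
Bochner's formula gives
$$\operatorname{div}V=\tau_\lambda\big(|\mathrm{Hess}f|^2-1_{\{v>\lambda\}}|dv|^2+\langle df,d\Delta f\rangle+\mathrm{Ric}(\nabla f,\nabla f)\big).$$
Hence, for $0\le\varphi\in\mathrm{Lip}_c(N)$,
$$-\int\min\{v,\lambda\}\langle dv,d\varphi\rangle\ge\int\varphi\Big(\tau_\lambda\big(\langle df,d\Delta f\rangle+kv^2\big)+1_{\{v\le\lambda\}}|\mathrm{Hess}f|^2\Big).\tag{11}$$

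By (Z2), inequality (11) extends to all $0\le\varphi\in W^{1,2}(M)$. Indeed, the last term is handled by Fatou's lemma. The other terms are continuous in $\varphi$, by (a), (F) and $\tau_\lambda v\le\lambda$.

Drop the last term, divide by $\lambda$, and let $\lambda\to0$. Dominated convergence gives (b).

### Part (c)

Let $\mathsf d_N$ be the Riemannian distance of $N$. Clearly $\mathsf d\le\mathsf d_N$. By (Z1), each function $\min\{\mathsf d_N(x,\cdot),n\}$ lies in $W^{1,2}_{\rm loc}(M)$ and has gradient at most 1. Any such function is locally Lipschitz in charts, hence 1-Lipschitz for $\mathsf d$. Thus $\mathsf d=\mathsf d_N$ on the dense set $N$.

The same observation gives the Sobolev-to-Lipschitz property. The slope of a Lipschitz function $f$ equals $|df|$ a.e. on $N$. By (Z2), the Cheeger energy is therefore $\mathcal E/2$, which is quadratic.

Given these properties and the volume growth bound, $\mathrm{RCD}(K,d)$ is equivalent to
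$$\tfrac12\int|df|^2\Delta\varphi\ge\int\varphi\Big(\langle df,d\Delta f\rangle+K|df|^2+\tfrac1d(\Delta f)^2\Big)$$
for all $f$ as in (b) and all $0\le\varphi\in D(\Delta)$ with $\varphi,\Delta\varphi\in L^\infty$ [EKS, AMS].

For such $\varphi$, the left side of (11) equals $\int\Psi_\lambda(v)\Delta\varphi$, where $\Psi_\lambda(v)=\int_0^v\min\{s,\lambda\}\,ds$. Let $\lambda\to\infty$ and use $|\mathrm{Hess}f|^2\ge(\Delta f)^2/d$. ∎

## 6. Sharpness and comparison

**The condition $\mathcal H^{d-2}(S)=0$ is sharp.** The example is the standard cone of angle greater than $2\pi$; compare [HS, Remark 4.14]. Take a double cover of a flat 2-torus branched at two points, and multiply it by a flat $(d-2)$-torus. This compact LR manifold is flat outside a set $S$ with $0<\mathcal H^{d-2}(S)<\infty$.

Use polar coordinates $(r,\alpha)$, with $\alpha\in\mathbb R/4\pi\mathbb Z$, around a branch point. Let $f$ be $r^{1/2}\cos(\alpha/2)$ times a smooth radial cutoff. Then $f\in D(\Delta)$, but $|df|=\frac12r^{-1/2}$ near $r=0$, so (a) fails. The volume density along $S$ is 2, which violates Bishop's inequality, so (c) fails too.

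**Theorem B contains [BR, Theorem 1.5].** Essential self-adjointness on $C_c^\infty(N)$ implies our second global hypothesis. It also implies $\mathcal H^s(S)=0$ whenever $s\ge0$ and $s>d-4$.

Suppose otherwise. Frostman's lemma gives a nonzero measure $\nu$, compactly supported in $S$, with $\nu(B(x,r))\le Cr^s$. The local Gaussian upper bound gives $\iint p(t,\cdot,\cdot)\,d\nu\,d\nu\le C\max\{1,t^{(s-d)/2}\}$. Hence $w=(1-\Delta)^{-1}\nu$ satisfies
$$0<\|w\|_2^2=\int_0^\infty te^{-t}\iint p(t,\cdot,\cdot)\,d\nu\,d\nu\,dt<\infty.$$
But $\langle w,(1-\Delta)\varphi\rangle=\int\varphi\,d\nu=0$ for all $\varphi\in C_c^\infty(N)$. This contradicts essential self-adjointness.
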